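\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\begin{document}

\title{Frequency dependent conductivity of pinned vortex cores\\
without the rigid vortex approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the linear optical response of a dilute lattice of clean
$s$-wave vortices, held by axially symmetric pins, from the
self-consistent Bogoliubov--de Gennes equations. The core may deform and
the pin need not be weak. Our main assumption is that no deformation of
the core other than its displacement is soft. The errors are then bounded
by a parameter of order $1/k_F\xi$. Well below the gap there is exactly one
dipole mode for each allowed transition between core levels. These modes
share one circular polarization, lie at or below the bare transition
energies, and together exhaust the cyclotron sum rule. For a single layer
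at zero temperature the conductivity follows in closed form. It has one
line, whose frequency is fixed by the static penetration depth and cannot
exceed the minigap. The additional core resonance of Hsu's equation of
motion is absent. The dynamic vortex mass, on which current analyses of
terahertz data rest, drops out. We express the resonance frequency through
the static vortex solution and evaluate it for weak pins and for a large
normal inclusion. The inclusion does not pin at zero temperature, to
leading order, and on warming acquires a spring constant proportional to
$T^2$ and independent of its radius.
\end{abstract}

\maketitle

\section{INTRODUCTION}

A vortex in a clean superconductor binds a ladder of quasiparticle levels.
Caroli, de Gennes and Matricon \cite{CDGM} showed that they are labelled
by a half-integer angular momentum $\mu$ and are separated by a minigap
$\omega_0\sim\Delta^2/E_F$. If the order parameter is held fixed,
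circularly polarized light drives the transition
$-\frac12\to\frac12$ and is absorbed at $\omega_0$ \cite{STATIC}.

Hsu \cite{HSU} recognized that the order parameter cannot be held fixed,
because this same excitation describes a displacement of the vortex.
Assuming rigid motion, he derived an equation for the vortex acceleration
in which the dipole line of a free vortex is hidden. With a
phenomenological spring of frequency $\alpha$ the line returned at
$\omega_0+\alpha^2/\omega_0$. He left a microscopic theory of pinning at
non-zero frequency as an open problem. His equation was later applied to
the magneto-optics of cuprate films \cite{CHOI}.

The analytic theory in use today comes from the kinetic equation for the
core states \cite{KK,STONE}. It assigns to a rigidly moving vortex a
frequency dependent mass with a pole at $\omega_0$ \cite{KOPNIN78,KV}.
This theory, supplemented by a spring, has been used to extract vortex
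masses and minigaps from terahertz experiments on YBa$_2$Cu$_3$O$_7$
\cite{TESAR} and, in 2026, on FeTe$_{1-x}$Se$_x$ \cite{ROOM}. Fully
self-consistent calculations have been numerical. Atkinson and MacDonald
\cite{AM} treated a clean vortex lattice with pinning, and theirs is the
work closest to ours. Eschrig, Sauls and Rainer \cite{ESR} treated the
moderately clean regime.

Here we solve the self-consistent problem analytically. The rigid vortex
approximation takes all deformations of the core to be infinitely stiff.
We show that a finite stiffness is enough to count the low frequency
modes, and that two exact sum rules then fix their total weight. The
general result is Eq.~(\ref{main}). For a single layer at $T=0$ it reduces
to Eq.~(\ref{sigma}), which describes a massless vortex on a spring. That
form is familiar from microwave phenomenology \cite{GR,GOLOSOVSKY}, where
it is regarded as a low frequency approximation. We find that it holds
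through and above the minigap, for strong as well as weak pins, and that
its spring constant has a microscopic expression and an upper bound.

Section~\ref{sec:form} sets up the linear response.
Section~\ref{sec:disp} obtains the sum rules from the displaced vortex, and
Sec.~\ref{sec:modes} counts the modes of the moving one. The conductivity
and the equation of motion are derived in Sec.~\ref{sec:resp}.
Section~\ref{sec:pin} evaluates the pinning frequency, and
Secs.~\ref{sec:disc} and \ref{sec:conc} contain a comparison with earlier
theories and a summary.

\section{MICROSCOPIC FORMALISM}
\label{sec:form}

We set $\hbar=c=k_B=1$ and consider $N$ electrons of areal density $n$ in
a uniform field $B\hat{\bf z}$, as is appropriate in the extreme type II
limit. The kinetic momentum $\boldsymbol\pi={\bf p}-e{\bf A}$ obeys
$[\pi_x,\pi_y]=-ib$ with $b=|e|B$. The cyclotron frequency is
$\omega_c=b/m$ and the area per vortex is $\pi/b$. In the symmetric gauge
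the Hamiltonian is
\begin{align}
{\cal H}&=\sum_i\left[\frac{\boldsymbol\pi_i^2}{2m}+U({\bf r}_i)\right]
-\int d^2r\,g({\bf r})P^\dagger({\bf r})P({\bf r}),\label{ham}\\
P({\bf r})&=\int d^2r'\,\varphi(r')\,
c_\downarrow({\bf r}-{\bf r}'/2)\,c_\uparrow({\bf r}+{\bf r}'/2).\nonumber
\end{align}
The short range function $\varphi$ provides the cutoff. Dispersion along
$z$ may be added, in which case $k_z$ is one more label on the states.
Pins are described by the smooth functions $U$ and $g\ge0$. There is one
axially symmetric pin at each site of the vortex lattice, whose spacing is
of order $L$.

The Bogoliubov--de Gennes (BdG) Hamiltonian ${\cal H}_{\rm BdG}$ replaces
the interaction by $\int(\Delta P^\dagger+\Delta^*P)$, where
\begin{equation}
\Delta=-g\Psi,\qquad \Psi=\langle P\rangle .
\end{equation}
Its eigenstates $a$ have energies $E_a$ of both signs and occupations
$f_a=f(E_a)$. We make three assumptions about this static solution.

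(i) The vortices are far apart, so that tunnelling between cores and the
hexagonal distortion of a core are negligible. Each core has one branch
$E_\mu$ which increases with $\mu$ through zero. All other states have
energies much greater than its level spacing.

(ii) The temperature is low enough that only the part of this branch near
zero energy is thermally excited. Elsewhere we round $f$ to 0 or 1.
Any non-increasing $f(E)$ defines a stationary state, so the rounding
spoils none of the identities below.

(iii) The solution is stable, and no deformation of the core except its
displacement is soft. This is made precise in Sec.~\ref{sec:modes}.

A perturbation $We^{-i\omega t}$ changes the quasiparticle density matrix
according to
\begin{equation}
\omega\,\delta\rho_{ab}=(E_a-E_b)\,\delta\rho_{ab}+(f_b-f_a)W_{ab}.
\label{liouville}
\end{equation}
We regard each ordered pair $(a,b)$ with $f_a\ne f_b$ as a coordinate, and
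introduce a vector $z$, a vector $|O)$ for each bilinear operator $O$, and
two diagonal matrices:
\begin{equation}
\begin{aligned}
z_{ab}&=\delta\rho_{ab}/|f_a-f_b|^{1/2},&
|O)_{ab}&=|f_a-f_b|^{1/2}O_{ab},\\
H_0&={\rm diag}\,|E_a-E_b|,&\eta&={\rm diag}\,{\rm sgn}(E_a-E_b).
\end{aligned}
\end{equation}
Equation~(\ref{liouville}) becomes $(H_0-\omega\eta)z=-|W)$. Moreover
\begin{equation}
\delta\langle O^\dagger\rangle=(O|z,\qquad
\langle[O^\dagger,O']\rangle=(O|\eta|O'),
\label{rules}
\end{equation}
the second relation being Wick's theorem.

The perturbation $W$ contains the change in $\Delta$ as well as the
external field. Let $M$ map $z$ to the pair of functions
$(\delta\langle P\rangle,\delta\langle P^\dagger\rangle)$. The gap equation
then gives
\begin{equation}
(H-\omega\eta)z=-|W_{\rm ext}),\qquad H=H_0-M^\dagger gM,
\label{rpa}
\end{equation}
where
$M^\dagger gM=\int g\,[\,|P^\dagger)(P^\dagger|+|P)(P|\,]$.
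This is the random phase approximation in the form given by Thouless
\cite{THOULESS}. No restriction has been placed on the shape of
$\delta\Delta({\bf r})$.

We work in the dipole sector, which consists of lattice periodic vectors
with angular momentum $+1$ about each core. It does not contain the global
phase mode. Stability and the sign of the interaction give
\begin{equation}
0<H\le H_0 .
\label{order}
\end{equation}

A uniform vector potential adds
$-(e/m)\,\delta{\bf A}\cdot\boldsymbol\Pi$ to ${\cal H}$, where
$\boldsymbol\Pi=\sum_i\boldsymbol\pi_i$. Define
\begin{equation}
Q^\dagger=\frac{\Pi_x+i\Pi_y}{\sqrt{2bN}},\qquad j=|Q^\dagger).
\end{equation}
For $\delta{\bf A}=A_+e^{-i\omega t}(\hat{\bf x}+i\hat{\bf y})/\sqrt2$ the
right side of Eq.~(\ref{rpa}) is $(e/m)\sqrt{bN}A_+\,j$. The current
density is $(ne/mN)(\delta\langle\boldsymbol\Pi\rangle-eN\delta{\bf A})$
and the electric field is $i\omega\,\delta{\bf A}$. Hence
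\begin{equation}
\sigma_+(\omega)=\frac{ine^2}{m\omega}\left[1-\omega_c\chi(\omega)\right],
\qquad \chi(\omega)=j^\dagger(H-\omega\eta)^{-1}j .
\label{kubo}
\end{equation}
The opposite polarization has $\sigma_-(\omega)=\sigma_+(-\omega^*)^*$.

\section{DISPLACED VORTEX}
\label{sec:disp}

The operator $e^{-i{\bf X}\cdot\boldsymbol\Pi}$ displaces the whole state
by ${\bf X}$. To first order it produces
$\delta\rho=-i[{\bf X}\cdot\boldsymbol\Pi,\rho]$, whose dipole component is
proportional to
\begin{equation}
t=\eta j .
\end{equation}
Thus the vector which couples to light and the vector which displaces the
vortex differ only by $\eta$. This extends Hsu's observation about the
lowest core transition to all transitions.

Two exact relations follow. First, Eq.~(\ref{rules}) gives
\begin{equation}
j^\dagger\eta j=\langle[Q,Q^\dagger]\rangle=1 .
\label{sum0}
\end{equation}
Second, the interaction is translation invariant away from the pins. We
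show in the Appendix that this implies
\begin{equation}
Ht=\omega_cj+|\Phi),
\label{ward}
\end{equation}
where $\Phi$ is a circular component of the force exerted by the pins, and
that
\begin{equation}
t^\dagger Ht=\omega_c+\frac{\kappa_r}{\pi n}\equiv\omega_1,\qquad
\kappa_r=\frac12\int_{\rm cell}d^2r
\left[n({\bf r})\nabla^2U-|\Psi|^2\nabla^2g\right].
\label{sum1}
\end{equation}
Here $\kappa_r$ is the spring constant for a rigid displacement. Without
pins $\Phi=0$, and $t$ is a normal mode of frequency $\omega_c$ which
carries all of the response. This is Kohn's theorem \cite{KOHN}.

\section{MOVING VORTEX}
\label{sec:modes}

The free motions are the solutions of $Hv_k=\nu_k\eta v_k$. The numbers
$1/\nu_k$ are the eigenvalues of the Hermitian operator
$H^{-1/2}\eta H^{-1/2}$, so the $\nu_k$ are real. Modes with $\nu_k>0$
absorb in $\sigma_+$ and modes with $\nu_k<0$ absorb in $\sigma_-$.

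We call the transitions $\mu\to\mu+1$ within the core branch \emph{slow},
and all others \emph{fast}, and we write $z=z_s+z_f$. Let there be
${\cal N}$ slow transitions per core, with energies
$\omega^{(1)}\le\dots\le\omega^{({\cal N})}\equiv\omega_0$. All of them have
$\eta=+1$, since $E_\mu$ increases. For a single layer at $T=0$ the Pauli
principle leaves only $-\frac12\to\frac12$, so that ${\cal N}=1$ and
$\omega_0$ is the minigap of the pinned vortex.

Suppose that the slow amplitudes were frozen while everything else,
including $\Delta({\bf r})$, remained free to move. Let $\Lambda$ be the
lowest frequency, in absolute value, of that system. Then
\begin{equation}
\Lambda\,|z_f^\dagger\eta z_f|\le z_f^\dagger Hz_f
\label{Lambda}
\end{equation}
for every $z_f$. Our small parameter is
\begin{equation}
\epsilon=\frac{\omega_0+\omega_1}{\Lambda'},\qquad
\Lambda'=\Lambda-\omega_0 ,
\end{equation}
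and we suppose throughout that $0<\epsilon<1$.

The size of $\Lambda$ is controlled by a static quantity. The stiffness of
the frozen system against a change in $\Delta$ is the kernel
\begin{equation}
K=g^{-1}-M_fH_0^{-1}M_f^\dagger ,
\label{K}
\end{equation}
where $M_f$ is the fast part of $M$. If $K\ge c_0g^{-1}$, then
$\|g^{1/2}M_fH_0^{-1/2}\|^2\le1-c_0$, and so $H_{ff}\ge c_0H_0$. It follows
that $\Lambda\ge c_0E_*$, where $E_*$ is the smallest fast transition
energy. For a pin of size $\xi$, $E_*$ is of order $\Delta$.

The precise form of assumption (iii) is that $c_0$ does not vanish as a
power of $1/k_F\xi$. We do not prove this, but it is a weak requirement.
The ordinary second variation of the free energy is
$K-M_sH_0^{-1}M_s^\dagger$. Thus $K$ is at least as stiff as the
equilibrium vortex. It also resists displacement, because a displacement
excites the slow transitions. In the quasiclassical limit $gK$ depends on
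the shape of the pin and on $L/\xi$, but on $k_F\xi$ only through
logarithms such as that of Kramer and Pesch \cite{KP}. The assumption
should therefore fail only near an instability of the shape of the core.
It agrees with the numerical finding that strong deformations set in only
at frequencies comparable to $\Delta$ \cite{ESR}.

A pin of size $\xi$ that changes the local $T_c$ by an amount of order
$T_c$, or has $|U|\lesssim\Delta$, gives $\kappa_r\lesssim m\Delta^2$ and
$\omega_1\lesssim\Delta^2/E_F$. At fixed $L/\xi$, and up to logarithms,
$\epsilon$ is then of order $1/k_F\xi$.

We now count the modes in three steps.

\emph{There are at least ${\cal N}$ modes in $(0,\omega_0]$.} On the span of
the $k$ lowest slow transitions, Eq.~(\ref{order}) gives
$z^\dagger\eta z/z^\dagger Hz\ge1/\omega^{(k)}$. By the min--max principle,
the $k$th positive frequency $\Omega_k$ satisfies
$\Omega_k\le\omega^{(k)}$.

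\emph{There are at most ${\cal N}$ modes in $(0,\Lambda)$.} On the span of
such modes $z^\dagger Hz<\Lambda z^\dagger\eta z$. If the span had dimension
${\cal N}+1$ it would contain a non-zero vector with $z_s=0$, contradicting
Eq.~(\ref{Lambda}).

\emph{There is no mode in $(-\Lambda',0)$.} Apply the triangle inequality
to $z_f=z-z_s$ in the norm defined by $H$, and use
$z_s^\dagger Hz_s\le\omega_0|z_s|^2$. This gives
\begin{equation}
z_f^\dagger Hz_f\le\left(\sqrt{z^\dagger Hz}+\sqrt{\omega_0}\,|z_s|\right)^2
\le\frac{\Lambda}{\Lambda'}\,z^\dagger Hz+\Lambda|z_s|^2 .
\label{triangle}
\end{equation}
The last step is $(x+y)^2\le x^2/\theta+y^2/(1-\theta)$ with
$\theta=\Lambda'/\Lambda$. Together with Eq.~(\ref{Lambda}) it yields
\begin{equation}
z^\dagger\eta z=|z_s|^2+z_f^\dagger\eta z_f\ge-z^\dagger Hz/\Lambda' .
\end{equation}
A mode with $\nu<0$ has $z^\dagger\eta z=-z^\dagger Hz/|\nu|$, and so
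$|\nu|\ge\Lambda'$.

The interval $|\nu|<\Lambda'$ therefore contains exactly ${\cal N}$ modes,
all of positive frequency. Self-consistency lowers the core transitions,
but it adds no separate degree of freedom for the position of the vortex.

\section{RESPONSE TO EXTERNAL FIELD}
\label{sec:resp}

\subsection{CONDUCTIVITY}

Normalize the modes by $v_k^\dagger\eta v_l={\rm sgn}(\nu_k)\delta_{kl}$ and
let $w_k=|v_k^\dagger j|^2$. Completeness reads
$\eta=\sum_k{\rm sgn}(\nu_k)v_kv_k^\dagger$, which implies
$\eta H\eta=\sum_k|\nu_k|v_kv_k^\dagger$. Equations~(\ref{kubo}),
(\ref{sum0}) and (\ref{sum1}) become
\begin{equation}
\chi=\sum_k\frac{{\rm sgn}(\nu_k)\,w_k}{\nu_k-\omega},\qquad
\sum_k{\rm sgn}(\nu_k)\,w_k=1,\qquad
\sum_k|\nu_k|\,w_k=\omega_1 .
\label{sums}
\end{equation}
By the last relation, the modes with $|\nu_k|\ge\Lambda'$ have total weight
at most $\omega_1/\Lambda'\le\epsilon$. The remaining modes were counted in
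Sec.~\ref{sec:modes}. We conclude that, for $|\omega|<\Lambda'$,
\begin{equation}
\begin{gathered}
\chi(\omega)=\sum_{k=1}^{\cal N}\frac{w_k}{\Omega_k-\omega}+\chi_f(\omega),\\
0<\Omega_k\le\omega^{(k)},\qquad
\Big|\sum_{k=1}^{\cal N}w_k-1\Big|\le\epsilon,\qquad
|\chi_f|\le\frac{\epsilon}{\Lambda'-|\omega|}.
\end{gathered}
\label{main}
\end{equation}
This is our main result. It allows for $k_z$ dispersion, for unequal level
spacings and for thermal population of the ladder. In this frequency range
there is no absorption at all in $\sigma_-$, and none in $\sigma_+$ above
$\omega_0$.

For a single layer at $T=0$ there is one term. Write its frequency as
$\Omega=\omega_c+\omega_p$. Up to the errors bounded in Eq.~(\ref{main}),
\begin{equation}
\sigma_\pm(\omega)=\frac{ine^2}{m\omega}\,
\frac{\omega_p\mp\omega}{\omega_c+\omega_p\mp\omega},
\qquad \omega_c+\omega_p\le\omega_0 .
\label{sigma}
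\end{equation}
The Kohn mode of the free vortex and the core transition of the immobile
vortex are thus two limits of the same line. Pinning moves the line and
leaves its residue in $\chi$ unchanged.

The superfluid fraction in Eq.~(\ref{sigma}) is $n_s/n=\omega_p/\Omega$, so
a pin which holds the vortex has $\omega_p>0$. The line carries the
remaining fraction $\omega_c/\Omega$ of the Drude weight. If $\lambda(B)$ is
the static penetration depth, then
\begin{equation}
\Omega=\frac{\omega_c}{1-\lambda^2(0)/\lambda^2(B)} .
\label{LST}
\end{equation}
One static measurement therefore determines the whole low frequency
spectrum. The spring constant per layer that this measurement defines
obeys
\begin{equation}
\kappa\equiv\pi n\omega_p\le\pi n(\omega_0-\omega_c).
\end{equation}

\subsection{VORTEX EQUATION OF MOTION}

To include weak scattering, we let each slow amplitude relax at a rate
$1/\tau$ towards its equilibrium value in the instantaneous potential. As
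in Refs.~\cite{HSU,KV}, this term is a model and is not derived from
Eq.~(\ref{ham}). For a transition of energy $\omega_\mu$ the equilibrium
value is $-W/\omega_\mu$, where $W$ is the corresponding component of the
total perturbation. Its equation of motion becomes
\begin{equation}
\omega z=\gamma\,(\omega_\mu z+W),\qquad
\gamma=1-\frac{i}{\omega_\mu\tau}.
\end{equation}
Thus $\omega$ is replaced by $\omega/\gamma$ in the slow block of
Eq.~(\ref{rpa}).

Eliminating $z_f$ with $G=(H_{ff}-\omega\eta)^{-1}$ gives, exactly,
\begin{equation}
\chi=j_f^\dagger Gj_f+(j_s^\dagger-j_f^\dagger GH_{fs})
\left[H_{ss}-H_{sf}GH_{fs}-\omega/\gamma\right]^{-1}(j_s-H_{sf}Gj_f).
\label{schur}
\end{equation}
The Appendix shows that, for $|\omega|\le\Lambda/2$ and small $\epsilon$,
\begin{equation}
\begin{aligned}
|j_s|^2&=1+O(\epsilon),& |H_{sf}Gj_f|&=O(\epsilon),\\
|j_f^\dagger Gj_f|&=O(\epsilon/\Lambda),&\qquad
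\|H_{sf}(G-H_{ff}^{-1})H_{fs}\|&\le2\epsilon|\omega| .
\end{aligned}
\label{est}
\end{equation}
The same bound holds for $j_f^\dagger GH_{fs}$ as for $H_{sf}Gj_f$.
Provided $\epsilon|\gamma|\ll1$, we therefore have
\begin{equation}
\chi\simeq j_s^\dagger(h-\omega/\gamma)^{-1}j_s,\qquad
h=H_{ss}-H_{sf}H_{ff}^{-1}H_{fs}.
\label{slow}
\end{equation}
The static matrix $h$ gives the energy at fixed slow amplitudes after the
order parameter has relaxed. For ${\cal N}=1$ it is the number
$\Omega\,[1+O(\epsilon)]$.

A deforming vortex has no unique position. We define ${\bf X}$ as the rigid
displacement that would carry the same momentum,
$\delta\langle\boldsymbol\Pi\rangle=bN\,\hat{\bf z}\times{\bf X}$. The mean
electron velocity is then
${\bf v}_S=\omega_c\,\hat{\bf z}\times{\bf X}-e\,\delta{\bf A}/m$.
In the $+$ polarization $\hat{\bf z}\times$ acts as $-i$, and for
${\cal N}=1$ Eq.~(\ref{slow}) reads
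$-i(\Omega-\omega/\gamma)X_+=eA_+/m$. Eliminating $A_+$ in favour of
${\bf v}_S$, we obtain
\begin{equation}
\dot{\bf X}=\left(1+\frac{1}{\omega_0\tau}\,\hat{\bf z}\times\right)
\left({\bf v}_S+\omega_p\,\hat{\bf z}\times{\bf X}\right),\qquad
\dot{\bf v}_S=\frac{e\boldsymbol{\cal E}}{m}
+\omega_c\,\hat{\bf z}\times\dot{\bf X},
\label{eom}
\end{equation}
where $\boldsymbol{\cal E}$ is the electric field. The vortex equation is of
first order in time. It has no inertial term, even at frequencies above the
minigap.

\subsection{DISSIPATION}

The resistivity which follows from Eq.~(\ref{eom}) is
\begin{equation}
\rho_+=\frac{m}{ne^2}\left\{-i\omega+i\omega_c
\left[\frac{\omega_0}{\omega_0-i/\tau}-\frac{\omega_p}{\omega}\right]^{-1}
\right\}.
\label{rho}
\end{equation}
For $\omega_p=0$ the vortex term is $i\omega_c+\omega_c/\omega_0\tau$. This
is the dc flux flow result of Kopnin and Kravtsov \cite{KK}, which we now
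find to be independent of frequency. The pole of $\sigma_+$ lies at
$\Omega(1-i/\omega_0\tau)$, so the ratio of its width to its frequency is the
same for a given $\omega_0\tau$ whatever the pin. For $\omega_0\tau\ll1$ we
recover the crossover of Gittleman and Rosenblum \cite{GR}. Its frequency
is $\omega_p/\omega_0\tau$, which by Eq.~(\ref{sigma}) cannot exceed
$1/\tau$.

\section{PINNING}
\label{sec:pin}

It remains to calculate $h$. Substituting $H=H_0-M^\dagger gM$ in
Eq.~(\ref{slow}), and using the identity
$g+gM_fH_{ff}^{-1}M_f^\dagger g=K^{-1}$, we find
\begin{equation}
h=(H_0)_{ss}-M_s^\dagger K^{-1}M_s .
\label{h}
\end{equation}
For ${\cal N}=1$ the resonance lies below the minigap by the energy gained
when the order parameter adjusts to the core excitation. Only the static
solution enters. There are two limits in which Eq.~(\ref{h}) can be
evaluated.

\subsection{WEAK PINS}

Projecting Eq.~(\ref{ward}) on a mode gives
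\begin{equation}
w_k=\frac{|v_k^\dagger|\Phi)|^2}{(\nu_k-\omega_c)^2}.
\end{equation}
Suppose that the Kohn mode is isolated, as it is for ${\cal N}=1$. All other
modes then have weights of second order in the pin strength. The sum rules
(\ref{sums}) give $\omega_p=\kappa_r/\pi n$ up to second order terms, with
$\kappa_r$ evaluated for the unpinned vortex. The rigid spring constant is
thus correct to first order.

\subsection{A LARGE NORMAL INCLUSION}

Consider a single layer with $U=0$, in which $g$ vanishes for $r<R$ and
reaches its bulk value within a distance $\xi$ of the rim. We take
$k_F\xi\to\infty$ first, so that the Andreev approximation applies, and
then keep the leading order in $\xi/R$. The unit cell is replaced by a
circle of radius $L=b^{-1/2}$. Since $\Delta$ must vanish inside the
inclusion, it cannot move rigidly. A rigid theory would therefore predict
the bare line at $\omega_0$.

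The core levels are Andreev states on chords of the disc
\cite{STONE,SONIN}. A chord with $\mu=k_FR\sin\beta$ has length
$2R\cos\beta$, and the order parameter phases at its ends differ by
$\pi-2\beta$. Including the Larmor shift \cite{KOPNIN98}, the low branch and
its spacing are
\begin{equation}
E_\mu=\frac{v_F\beta}{2R\cos\beta}+\frac{\mu\omega_c}{2},\qquad
\omega_\mu=\omega_R\,\frac{\cos\beta+\beta\sin\beta}{\cos^3\beta}
+\frac{\omega_c}{2},\qquad \omega_R=\frac{1}{2mR^2}.
\end{equation}
Other branches lie at energies of order $v_F/R$, and we take
$T\ll v_F/R$. On a chord with direction $\theta$ we have
$\Pi_x+i\Pi_y=k_Fe^{i\theta}$. With $n=k_F^2/2\pi$ this gives
$|j_\mu|^2=f_\mu-f_{\mu+1}$ for the transition $\mu\to\mu+1$.

We now minimize the energy over $\delta\Delta$ at fixed $z_s$. A change of
$|\Delta|$ at the rim shifts a level by at most about
$(\xi/R)\,\delta|\Delta|$ and costs an energy of order
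$mR\xi(\delta|\Delta|)^2$. Its contribution to $h$ is of order
$\omega_R\xi/R$, which we drop.

A dipolar change of phase on the rim can be written as
$2m{\bf v}\cdot{\bf r}$ for some constant ${\bf v}$. We continue it into
the disc and remove it by a gauge transformation, which alters $z_s$ only
at relative order $1/k_FR$. The result is a uniform flow ${\bf v}$ inside
the disc. This adds a constant to the Hamiltonian of each chord, and so
causes no fast transitions. It costs the energy $\frac12m_Rv^2$, where
$m_R=\pi R^2nm$, and couples as ${\bf v}\cdot{\bf P}$ to the momentum
${\bf P}$ of the slow excitations of the core.

Outside the disc the cost is the London energy. The change of phase is
periodic and odd, so it vanishes at $r=L$. The optimal velocity potential
is ${\bf v}\cdot{\bf r}\,R^2(L^2-r^2)/[r^2(L^2-R^2)]$, and its energy is
$\frac12m_Rv^2(L^2+R^2)/(L^2-R^2)$. Adding the three terms and minimizing,
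\begin{equation}
\min_{\bf v}\left[\frac{m_Rv^2}{1-R^2/L^2}+{\bf v}\cdot{\bf P}\right]
=-\frac{P^2}{4m_R}\left(1-\frac{R^2}{L^2}\right).
\end{equation}
Here the frozen stiffness is explicitly positive, as assumption (iii)
requires. Summed over cores, $P^2$ equals $2\pi n|j_s^\dagger z_s|^2$. Since
$\omega_RR^2/L^2=\omega_c/2$, we arrive at
\begin{equation}
h={\rm diag}(\omega_\mu)
-\left(\omega_R-\frac{\omega_c}{2}\right)j_sj_s^\dagger .
\label{hdisc}
\end{equation}

At $T=0$ only $\beta\simeq0$ contributes, and Eq.~(\ref{hdisc}) gives
$\Omega=\omega_c$. To leading order in $\xi/R$ the inclusion does not pin
at all. The adjustment of the phase on the rim carries the line all the way
from the minigap to the cyclotron frequency.

For $\omega_R\ll T\ll v_F/R$ and $R\ll L$, the level spacing exceeds its
central value by $2\omega_R\beta^2$, with $\beta\simeq2RE/v_F$. We treat
this excess as a perturbation about the eigenvector $j_s$. The weights
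$|j_\mu|^2$ amount to an average with $-df/dE$, for which
$\langle E^2\rangle=\pi^2T^2/3$ and $\langle E^4\rangle=7\pi^4T^4/15$. The
first order shift $2\omega_R\langle\beta^2\rangle$ is
\begin{equation}
\omega_p=\frac{2\pi^2}{3}\,\frac{T^2}{E_F},\qquad
\kappa=\frac{2\pi^2}{3}\,mT^2 .
\label{entropic}
\end{equation}
This is independent of $R$. It dominates the neglected terms when
$(RT/v_F)^2\gg\xi/R$. The same perturbation transfers a weight
\begin{equation}
4\left(\langle\beta^4\rangle-\langle\beta^2\rangle^2\right)
=\frac{16}{5}\left(\frac{\omega_p}{\omega_R}\right)^2
\end{equation}
to the modes near $\omega_R$. A line near the minigap thus appears once
several unequally spaced transitions are thermally active.

The pinning in Eq.~(\ref{entropic}) is entropic, as an equilibrium
calculation confirms. Let the phase on the rim wind about a point
${\bf X}$. A chord through ${\bf X}$, divided by it into lengths $l_1$ and
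$l_2$, has level spacing $1/(2ml_1l_2)=1/[2m(R^2-X^2)]$. The Sommerfeld
free energy of the branch is then $-(\pi^2/3)mT^2(R^2-X^2)$, whose
curvature is the $\kappa$ found above.

\section{DISCUSSION}
\label{sec:disc}

Hsu's equation is of second order in time. With a spring it has two modes
of opposite sense, near $\alpha^2/\omega_0$ and
$\omega_0+\alpha^2/\omega_0$, in the single layer, low temperature regime
where Sec.~\ref{sec:modes} allows only one. The reason can be seen in
Ref.~\cite{HSU} itself. Displacement and velocity are both represented
there by the same element of the density matrix, so they cannot be
independent variables. Hsu also suggested that the residual interaction
should lower the energy of this excitation almost to zero in a free vortex.
That suggestion is confirmed here, with $\omega_c$ in place of zero.

The dynamic mass theory \cite{KV} is used in Eqs.~(7) and (8) of
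Ref.~\cite{ROOM}. For one band with no normal fluid, and in our notation,
it reads
\begin{equation}
\rho_+=\frac{m}{ne^2}\left\{-i\omega+i\omega_c
\left[\frac{\omega_0}{\omega_0-\omega-i/\tau}-\frac{\omega_p}{\omega}
\right]^{-1}\right\}.
\label{KVrho}
\end{equation}
Like our result it has a single absorption line. It differs from
Eq.~(\ref{rho}) by the $\omega$ in the first denominator. This term is the
dynamic mass, and it produces the pole in the vortex conductivity that is
identified with the core transition. At $\omega\sim\omega_0$ it changes the
vortex resistivity by a factor of order one. A simple test shows that it
cannot be present: for $\omega_p=0$ and $\tau=\infty$,
Eq.~(\ref{KVrho}) puts the cyclotron resonance at
$\omega_c/(1+\omega_c/\omega_0)$, in violation of Kohn's theorem.

We do not dispute that the zero of the order parameter can behave as though
it had a mass. That mass depends on backflow \cite{SONIN} and on how the
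vortex is held \cite{TA}. Light, however, measures the total momentum, and
the corresponding coordinate ${\bf X}$ has no inertia. The films of
Ref.~\cite{ROOM} have two Fermi pockets and $\Delta$ comparable to $E_F$,
so our formulae do not apply to them quantitatively. Nevertheless, masses
and minigaps extracted with Eq.~(\ref{KVrho}) deserve to be re-examined.

Our treatment has definite limits. It assumes one band that is parabolic in
the plane, an $s$-wave gap and identical smooth pins. Holes and point
scatterers reconstruct the core spectrum and make $\kappa_r$ large, so they
are not covered. A pin without axial symmetry brings in further slow
transitions of both polarizations. Coulomb forces are omitted, relaxation
is modelled, and the stiffness condition (iii) is assumed except for the
normal inclusion. Random pinning and vortex bending remain to be treated.

\section{CONCLUSION}
\label{sec:conc}

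We have derived the low frequency conductivity of pinned vortices from the
self-consistent BdG equations, with a bound on the error and without
assuming rigid motion or weak pinning. The core transitions account for all
of the low frequency dipole modes and for the whole cyclotron weight. In a
single layer at zero temperature there is one line, between the cyclotron
frequency and the minigap, and the vortex mass does not enter the
conductivity. Equation~(\ref{LST}), which ties this line to the static
penetration depth, offers a test of the theory with no adjustable
parameter.

\appendix*
\section{Matrix elements}

We first derive Eqs.~(\ref{ward}) and (\ref{sum1}). Let
${\bf D}=-i\nabla-2e{\bf A}$ and define
\begin{equation}
D_\pm=\frac{D_x\pm iD_y}{\sqrt{2bN}},\qquad
\partial_\pm=\frac{\partial_x\pm i\partial_y}{\sqrt{2bN}} .
\end{equation}
Since ${\bf A}$ is linear in position, $[\boldsymbol\Pi,P]=-{\bf D}P$.
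Therefore
\begin{equation}
[P,Q^\dagger]=D_+P,\qquad [P,Q]=D_-P,\qquad
[P^\dagger,Q^\dagger]=-(D_-P)^\dagger .
\label{comm}
\end{equation}
By definition $H_0t$ is the vector belonging to
$[{\cal H}_{\rm BdG},Q^\dagger]$. After an integration by parts this
commutator is
\begin{equation}
[{\cal H}_{\rm BdG},Q^\dagger]=\omega_cQ^\dagger
+\int\left[i(\partial_+U)\,\hat n-(D_+\Delta)P^\dagger
+(D_-\Delta)^*P\right],
\end{equation}
where $\hat n$ is the density operator. Equations~(\ref{rules}) and
(\ref{comm}) give
\begin{equation}
M^\dagger gM\,t=\int g\left[(D_+\Psi)\,|P^\dagger)-(D_-\Psi)^*\,|P)\right].
\end{equation}
We subtract and put $\Delta=-g\Psi$. The terms in which $g$ is not
differentiated cancel, leaving Eq.~(\ref{ward}) with
\begin{equation}
\Phi=i\int\left[(\partial_+U)\,\hat n
-(\partial_+g)(\Psi P^\dagger+\Psi^*P)\right].
\end{equation}
It follows that $t^\dagger Ht=\omega_c+\langle[Q,\Phi]\rangle$. Now
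\begin{equation}
\langle[Q,\hat n]\rangle=i\partial_-n,\qquad
\langle[Q,\Psi P^\dagger+\Psi^*P]\rangle
=\Psi(D_+\Psi)^*-\Psi^*D_-\Psi=i\partial_-|\Psi|^2 .
\end{equation}
One more integration by parts gives
\begin{equation}
\langle[Q,\Phi]\rangle=\frac{1}{2bN}
\int\left[n({\bf r})\nabla^2U-|\Psi|^2\nabla^2g\right].
\end{equation}
Since $bN$ is $\pi n$ times the number of vortices, this is
Eq.~(\ref{sum1}).

Next we prove the estimates (\ref{est}). Define
\begin{equation}
Y=H_{ff}^{-1/2}\eta H_{ff}^{-1/2},\qquad
C=H_{ff}^{-1/2}H_{fs},\qquad q=H_{ff}^{1/2}t_f .
\end{equation}
Equation~(\ref{Lambda}) states that $\|Y\|\le1/\Lambda$. Positivity of $H$
gives $C^\dagger C\le H_{ss}\le\omega_0$. The first inequality in
Eq.~(\ref{triangle}), applied to $t$, gives
\begin{equation}
|q|^2\le\left(\sqrt{\omega_1}+\sqrt{\omega_0}\,|j_s|\right)^2
\le(\omega_0+\omega_1)(1+|j_s|^2).
\end{equation}
Equation~(\ref{sum0}) reads $1=|j_s|^2+q^\dagger Yq$. Hence
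$\bigl||j_s|^2-1\bigr|\le\epsilon(1+|j_s|^2)$, so that
$|j_s|^2=1+O(\epsilon)$ and $|q|^2=O(\omega_0+\omega_1)$.

Finally, $G=H_{ff}^{-1/2}(1-\omega Y)^{-1}H_{ff}^{-1/2}$ and
$H_{ff}^{-1/2}j_f=Yq$. For $|\omega|\le\Lambda/2$ we have
$\|(1-\omega Y)^{-1}\|\le2$, and therefore
\begin{equation}
|H_{sf}Gj_f|\le\frac{2\sqrt{\omega_0}\,|q|}{\Lambda},\qquad
|j_f^\dagger Gj_f|\le\frac{2|q|^2}{\Lambda^2},\qquad
\|H_{sf}(G-H_{ff}^{-1})H_{fs}\|\le\frac{2\omega_0|\omega|}{\Lambda}.
\end{equation}
These are the required bounds. No approximation to the quasiparticle
wavefunctions has been used in obtaining them.

\end{document}
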